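\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Par}{\mathcal P}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gibbs}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{The shape of the ferromagnetic boundary\\in mean-field Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every mixed $p$-spin Ising glass with a gauge-compatible ferromagnetic bias, we characterize
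the temperatures at which the ferromagnetic boundary meets the vertical line through the
multicritical point. Away from that point it does so exactly when the point is a linear
instability of the paramagnet and the susceptibility has Toulouse's marginal value. A continuous
transition at the multicritical point is not enough. For the pure models with $p\ge3$ the boundary
is a continuous curve of first-order transitions, strictly reentrant at all lower temperatures,
and it leaves the triple point with the curvature predicted by Nishimori. Hence at each bias
slightly above the triple-point bias the ordered temperatures form a single interval, whose ends
we locate. Pei had proved reentrance at two temperatures, with computer assistance. We also
express the curvature through a covariance determinant, which shows that it is positive for every
real $p>2$. No proof uses a computer.
\end{abstract}

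\section{Introduction}\label{sec:intro}

\subsection{The question}

An Ising spin glass becomes a ferromagnet when its couplings have a large enough mean. The
Nishimori line crosses the boundary of the ordered region at a multicritical point $M$, and gauge
symmetry forbids order, at any temperature, for biases smaller than that of
$M$~\cite{Nishimori1981}. Below $M$ the boundary can therefore be \emph{vertical}, or it can be
\emph{reentrant}, meaning that a colder system needs a strictly larger bias to order.

Pei~\cite{Pei} proved that both cases occur in mean field. The boundary of the
Sherrington--Kirkpatrick (SK) model is vertical. In the pure $p$-spin model with $p\ge3$, at a bias
that exceeds that of $M$ by a small $\delta$, he found one ordered temperature and one disordered
temperature below it, within $O(\delta^{1/2})$ of $M$. This does not locate the transition, and it
allows order to return on further cooling. His proof also depends on the sign of a difference of
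specific heats, which he certified by computer for integer $p$. He asks for the boundary curve,
for the absence of order at all temperatures below it, and for the sign at non-integer
$p$~\cite[\S10]{Pei}. We answer these questions, and we identify the property of a model that
decides between the two shapes.

\subsection{Main results}

Fix a finite nonempty set $\K\subset\{2,3,\dots\}$ and numbers $a_k>0$, $k\in\K$. For
$\sigma\in\{\pm1\}^N$ let
\[
H_N(\sigma)=\sum_{k\in\K}\frac{a_k}{N^{(k-1)/2}}\sum_{i_1,\dots,i_k=1}^Ng_{i_1\dots i_k}
\sigma_{i_1}\cdots\sigma_{i_k},\qquad \xi(t)=\sum_{k\in\K}a_k^2t^k,
\]
with independent standard Gaussian couplings. The covariance is $N\xi(R)$, where
$R=N^{-1}\sum_i\sigma_i\sigma_i'$. The biased Hamiltonian is $H_N+\lambda N\xi(m)$, where
$m=N^{-1}\sum_i\sigma_i$ and $\lambda>0$. It arises by shifting the means of the couplings, and its
Nishimori line is $\beta=\lambda$. We write $\gibbs\cdot$ for its Gibbs average at inverse
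temperature $\beta\in(0,\infty]$; at $\beta=\infty$ this is the average over maximizers.

At each $\beta$ there is a threshold $\lambda_c(\beta)$ such that $\E\gibbs{|m|}\to0$ for
$\lambda<\lambda_c(\beta)$ and $\liminf_N\E\gibbs{|m|}>0$ for $\lambda>\lambda_c(\beta)$. Let
$\beta_1$ be the inverse temperature at which the unbiased model breaks replica symmetry, and let
$\chi(\beta)$ be its zero-field susceptibility. The point $M$ is $\beta=\lambda=\beta_1$.
Section~\ref{sec:prelim} gives the precise definitions.

\begin{theorem}[The criterion; informal version of Theorem~\ref{thm:crit} and
Proposition~\ref{prop:example}]\label{thm:intro-crit}
For every mixture and every $\beta\in(0,\infty]$ with $\beta\ne\beta_1$, we have
$\lambda_c(\beta)\ge\beta_1$, with equality if and only if
\[
\beta_1^2\,\xi''(0)=1\qquad\text{and}\qquad\chi(\beta)^2\,\xi''(0)=1 .
\]
For $\xi(t)=t^2/2+t^3/3$ the transition on the Nishimori line is continuous, and yet the boundary is
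reentrant just below $M$.
\end{theorem}

The first condition says that the paramagnet is marginally stable at $M$, and the second is
Toulouse's identity. The SK model satisfies both for $1<\beta<\infty$~\cite[Theorem~3.1]{Pei}. Every
model without a two-spin term violates the first, and is thus reentrant at all temperatures
below~$M$.

For the pure model we follow the normalization of~\cite{Pei,Nishimori2026}: $\xi(t)=t^p/2$, the bias
is $j_0=\lambda/2$, the boundary is $j_c=\lambda_c/2$, and $j_{0M}=\beta_1/2$.

\begin{theorem}[The $p$-spin boundary; informal version of Theorem~\ref{thm:pspin}]\label{thm:intro-p}
Let $p\ge3$ be an integer. The function $j_c$ is continuous on $(0,\infty]$, the magnetization jumps
across its graph, and $j_c(\beta)>j_{0M}$ for every $\beta\ne\beta_1$. On either side of $\beta_1$
it is analytic near $\beta_1$, with
\[
j_c(\beta)=j_{0M}+K_\pm(\beta-\beta_1)^2+O(|\beta-\beta_1|^3)
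\]
for explicit $K_\pm>0$; the constant $K_+$ of the cold side is Nishimori's. For small $\delta>0$ the
model at bias $j_{0M}+\delta$ is ordered for $\beta_-<\beta<\beta_+$ and disordered for every
$\beta\in(0,\infty]\setminus[\beta_-,\beta_+]$, where
$\beta_\pm=\beta_1\pm(\delta/K_\pm)^{1/2}+O(\delta)$.
\end{theorem}

The constant $K_+$ is a positive multiple of $\kappa_p=C_{\rm SG}-C_{\rm FM}$, the difference of the
specific heats of the spin glass and the ferromagnet at $M$. The formulas for these make sense for
real $p>2$.

\begin{theorem}[The sign; informal version of Theorem~\ref{thm:kappa}]\label{thm:intro-kappa}
For every real $p>2$, $\kappa_p$ is a positive multiple of the determinant of the covariance matrix
of $(Y\tanh Y,\log\cosh Y)$, where $Y$ is the Gaussian cavity field at $M$. In particular
$\kappa_p>0$.
\end{theorem}

We do not prove that $j_c$ is monotone far from $M$; see Section~\ref{sec:discussion}.

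\subsection{Relation to earlier work}

\paragraph{The pure models.} Zdeborov\'a and Krzakala~\cite{ZK} saw the bending for $p=3$ in a
numerical one-step solution. They explained it by level crossings: the states that dominate at
$\beta_1$ are overtaken by others on cooling. Our proof of Theorem~\ref{thm:intro-crit} is in the
spirit of that picture. Nishimori~\cite{Nishimori2026} computed $K_+$ by the replica method, and found
$\kappa_p>0$ numerically on a range of $p$ and asymptotically as $p\to2$ and $p\to\infty$. Within the
one-step ansatz he has since proved the analogous sign for the Potts gauge glass with integer $q>4$,
under a nondegeneracy condition~\cite{NishimoriPotts}. The closest rigorous result is
\cite[Theorem~7.5]{Pei}. We use its analysis of the triple point and its second-order expansions,
restated in Section~\ref{sec:pspin}, but none of its certificates. The identification of $\beta_1$
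with the threshold on the Nishimori line is due, for pure models, to W.-K.~Chen~\cite{Chen2019}.

\paragraph{Other models.} Dey and Kang~\cite{DeyKang} related the SK boundary to Toulouse's
identity~\cite{Toulouse}, which was then proved in~\cite{Pei} from a theorem of
Lopatto~\cite{Lopatto}. For pure spherical models the zero-temperature threshold equals the one on
the Nishimori line~\cite{JLM}, so Theorem~\ref{thm:intro-crit} depends on the spins being Ising.

\paragraph{Known tools.} The variational formula of Lemma~\ref{lem:mag} is of the type proved
in~\cite{Chen2014,ChenIssa}. Lemma~\ref{lem:upper} says that upper deviations of the free energy
have no Gaussian part at zero field. It rests on Talagrand's approach to fractional
moments~\cite{Talagrand2007}, and the phenomenon was established for the ground state by Chen,
Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat~\cite{CGKLM}. We include proofs of the forms we need.

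\subsection{How the proofs go}

\paragraph{The criterion.} The main step is that no nonzero magnetization can tie with $m=0$ at bias
$\beta_1$, unless $\beta=\beta_1$. A direct comparison would require the Parisi measures of both
phases, so we perturb the disorder instead. It contains $N$ independent Gaussian vectors that act as
random fields, and we deform their common law by an amount $\eps$. If the deformation does not
raise the free energy at $\beta_1$ to first order, gauge symmetry shows that it raises the free
energy at any $\beta$ by at most $O(\eps^{4/3})$. A tie at $\beta$ therefore forces the first-order
responses at the two temperatures to be proportional. Each response is the mean of one spin as a
function of its field $y$. These functions approach $1$ at the rates $e^{-2\beta y}$ and
$e^{-2\beta_1y}$, so $\beta=\beta_1$. With ties excluded, the boundary can touch the vertical line
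only through an instability at $m=0$, and that is governed by $\chi$.

\paragraph{The curve.} Near $M$ we show that the replica-symmetric upper bound for the ferromagnet
is exact. The boundary is then the zero set of a difference of two analytic functions. Its
curvature is positive by the Cauchy--Schwarz inequality, and the criterion keeps the rest of the
boundary away from the vertical line.

\subsection{Organization}

Section~\ref{sec:prelim} collects facts about the Parisi functional and defines the boundary.
Section~\ref{sec:crit} proves the criterion, Section~\ref{sec:pspin} treats the pure models, and
Section~\ref{sec:discussion} lists what remains open. The routine lemmas are proved in
Appendix~\ref{app}.

\section{The Parisi functional and the boundary}\label{sec:prelim}

For $X:\{\pm1\}^N\to\R$ put $\F_\beta(X)=\beta^{-1}\log\sum_\sigma e^{\beta X(\sigma)}$ and
$\F_\infty(X)=\max X$. We write $\F_\beta(X;S)$ when $\sigma$ is restricted to $S$. Then
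\begin{equation}\label{eq:lip}
|\F_\beta(X)-\F_{\beta'}(X)|\le N\,|1/\beta-1/\beta'|\log2 .
\end{equation}
Let $F(\beta,h)=\lim_NN^{-1}\E\F_\beta(H_N+hNm)$ and $\theta(t)=t\xi'(t)-\xi(t)$. Let
$\ell_\beta(x)=\beta^{-1}\log(2\cosh\beta x)$ and $\ell_\infty(x)=|x|$. For $\beta<\infty$ and a
probability measure $\nu$ on $[0,1]$, set $\zeta(s)=\beta\nu([0,s])$ and
\[
\partial_su+\frac{\xi''}2\bigl(u_{xx}+\zeta u_x^2\bigr)=0,\quad u(1,\cdot)=\ell_\beta,\qquad
\Par(\nu,h)=u(0,h)-\frac12\int_0^1\zeta\,\dd\theta .
\]
With a Brownian motion $\mathcal B$, let
$\dd X_s=\xi''\zeta\,u_x(s,X_s)\,\dd s+\sqrt{\xi''}\,\dd\mathcal B_s$ and $X_0=h$. Put
\[
\Gamma(s)=\E u_x(s,X_s)^2,\qquad I(t)=\int_0^t\xi''(s)\bigl(\Gamma(s)-s\bigr)\dd s .
\]

\begin{proposition}[Known facts]\label{prop:facts}
Let $\beta<\infty$.
\begin{enumerate}
\item[\textup{(P1)}] $F(\beta,h)=\min_\nu\Par(\nu,h)$~\cite{Talagrand2006,Panchenko2014} (see
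\cite{ChenMourrat} for a version that includes the field). The minimizer, called the Parisi
measure, is unique~\cite{AC2}.
\item[\textup{(P2)}] $u$ is even in $x$, $|u_x|\le1$ and $0<u_{xx}\le\beta$. Its $x$-derivatives are
bounded and continuous, and they depend continuously on $(\beta,\nu)$ in the uniform
norm~\cite{AC1}. Also $u_{xxx}\le0$ for $x\ge0$~\cite[Lemma~5.4]{Pei}; that lemma is stated for
quadratic $\xi$ and all $\nu$, and a time change gives the general case.
\item[\textup{(P3)}] $u_x(s,X_s)$ is a martingale and $\Gamma'=\xi''\,\E u_{xx}(s,X_s)^2$. A measure
$\nu$ is the Parisi measure if and only if every point of $\supp\nu$ maximizes $I$. In that case
$\Gamma(q)=q$ and $\Gamma'(q)\le1$ on $\supp\nu$~\cite{JT}, and $0\in\supp\nu$ if
$h=0$~\cite{AC1}.
\item[\textup{(P4)}] For the Parisi measure at $h=0$,
$\partial_\beta\bigl(\beta F(\beta,0)\bigr)=\int_0^1\xi'\zeta\,\dd s$~\cite{Panchenko2008}.
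\end{enumerate}
\end{proposition}

\subsection{The boundary}

For $|t|\le1$ let $G_\beta(t)=\inf_h\{F(\beta,h)-ht\}$.

\begin{lemma}[Magnetization]\label{lem:mag}
Let $\beta\in(0,\infty]$. The function $G_\beta$ is even, concave and continuous, and
$G_\beta(0)=F(\beta,0)$. For continuous $\Psi$ and closed $S\subset[-1,1]$,
\[
\limsup_N\frac1N\E\F_\beta\bigl(H_N+N\Psi(m);m\in S\bigr)\le\max_S(G_\beta+\Psi),
\]
and for $S=[-1,1]$ the limit exists and equals the right side.
\end{lemma}

By Gaussian concentration, if $S$ contains no maximizer of $G_\beta+\Psi$, then with probability
tending to one the restricted free energy falls short of the full one by $cN$, for some $c>0$. Since
$\xi(t)\le\xi(|t|)$, the threshold of Section~\ref{sec:intro} is therefore
\begin{equation}\label{eq:lc}
\lambda_c(\beta)=\inf_{0<t\le1}r_\beta(t),\qquad r_\beta(t)=\frac{G_\beta(0)-G_\beta(t)}{\xi(t)} .
\end{equation}
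The Hamiltonian of~\cite{Pei} is a sum over $p$-subsets. Its mean and covariance differ from ours
by $O(1)$, so Gaussian interpolation and~\eqref{eq:lip} give the same Lemma~\ref{lem:mag}. All our
theorems on the pure model hold for it as well.

Define $\chi(\beta)=\limsup_{h\to0}2\bigl(F(\beta,h)-F(\beta,0)\bigr)/h^2$ and
$\bar\chi=\min\{\beta,\ \xi''(0)^{-1/2},\ (2\log2/\xi(1))^{1/2}\}$.

\begin{lemma}[Susceptibility]\label{lem:chi}
For $\beta\in(0,\infty]$ we have $\chi(\beta)\le\bar\chi$,
$G_\beta(0)-G_\beta(t)\ge t^2/(2\bar\chi)$, and
\[
\liminf_{t\downarrow0}r_\beta(t)=\frac1{\xi''(0)\,\chi(\beta)}\in(0,\infty].
\]
For $\beta<\infty$, $\chi(\beta)=u_{xx}(0,0)=\int_0^1\zeta\,\dd s$, computed with the zero-field
Parisi measure.
\end{lemma}

\subsection{The multicritical point}

Let $Y\sim N(s,s)$, $\mu(s)=\E\tanh Y$ and $W(s)=\E\log\cosh Y-s/2$. The density of $Y$ is $e^y$
times an even function, so $\E[f(Y)\tanh Y]=\E f(Y)$ for odd $f$. With Gaussian integration by parts
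this gives $\mu=\E\tanh^2Y$, $\mu'=\E\sech^4Y$, $W'=\mu/2$, $\E[Y\tanh Y]=s$ and
\begin{equation}\label{eq:stein}
\Cov\bigl(Y\tanh Y,f(Y)\bigr)=\E[(Y-s)f(Y)]=s\,\E f'(Y)\qquad\text{for even }f .
\end{equation}
Define
\[
\Phi_b(t)=W\bigl(b^2\xi'(t)\bigr)-\frac{b^2}2\theta(t),\qquad
\beta_1=\sup\{b>0:\Phi_b\le0\text{ on }[0,1]\},\qquad\Phi=\Phi_{\beta_1}.
\]
Since $W$ is strictly convex, $\Phi_b(t)/b^2$ increases with $b$. The bounds
$s/2-\log2\le W(s)\le s^2/4$ give $0<\beta_1<\infty$. Moreover
\begin{equation}\label{eq:Phi}
\Phi_b'(t)=\frac{b^2\xi''(t)}2\bigl(\mu(b^2\xi'(t))-t\bigr),\qquad
\lim_{t\downarrow0}\frac{\Phi_b(t)}{\theta(t)}=\frac{b^2}2\bigl(b^2\xi''(0)-1\bigr),
\end{equation}
so $\beta_1^2\xi''(0)\le1$. For $\nu=\delta_0$ and $h=0$, Girsanov's theorem shows that $|\beta X_s|$
has the law of $|Y|$ with parameter $\beta^2\xi'(s)$. Hence $\Gamma=\mu(\beta^2\xi')$ and
$I=2\Phi_\beta/\beta^2$. By (P3), $\delta_0$ is the Parisi measure exactly when $\beta\le\beta_1$,
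and then $\beta F(\beta,0)=\log2+\beta^2\xi(1)/2$.

\begin{lemma}\label{lem:M}
For $q\in[0,1]$,
\begin{equation}\label{eq:M}
G_{\beta_1}(q)+\beta_1\xi(q)-G_{\beta_1}(0)\le\Phi(q)/\beta_1 .
\end{equation}
If $q>0$ and $\Phi(q)=0$, then $\delta_q$ is the Parisi measure at $\beta_1$ in the field
$h_q=\beta_1\xi'(q)$, and equality holds. Finally, $\lambda_c(\beta_1)=\beta_1$.
\end{lemma}

\begin{proof}
A direct evaluation gives $\Par(\delta_q,h_q)-h_qq+\beta_1\xi(q)=F(\beta_1,0)+\Phi(q)/\beta_1$, which
proves~\eqref{eq:M}. Suppose $q>0$ and $\Phi(q)=0$. Since $\Phi\le0$ and $\Phi'(1)<0$, the point $q$ is
an interior maximum. For $(\delta_q,h_q)$, the variable $\beta_1X_q$ has the law of $Y$ with parameter
$\beta_1^2\xi'(q)$. So on $[q,1]$ we again have $\Gamma=\mu(\beta_1^2\xi')$, and
$I-I(q)=2\Phi/\beta_1^2\le0$. Also $\Gamma(q)=q$, and $\Gamma'(q)\le1$ because $\Phi''(q)\le0$. On
$[0,q]$ the process $u_{xx}(s,X_s)$ is a martingale, so $\Gamma'$ is nondecreasing. Thus $\Gamma'\le1$
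and $\Gamma(s)\ge s$ there. Hence $q$ maximizes $I$, and $\delta_q$ is the Parisi measure. The convex
function $F(\beta_1,\cdot)$ touches $\Par(\delta_q,\cdot)$ from below at $h_q$, where the slope is
$q$. So $G_{\beta_1}(q)=\Par(\delta_q,h_q)-h_qq$, which is equality in~\eqref{eq:M}.

By~\eqref{eq:M}, $\lambda_c(\beta_1)\ge\beta_1$, with equality if $\Phi$ has a positive zero. If it has
none, then~\eqref{eq:Phi} and the maximality of $\beta_1$ force $\beta_1^2\xi''(0)=1$. In that case
Lemma~\ref{lem:chi} gives $\chi(\beta_1)=\beta_1$ and $\lambda_c(\beta_1)\le\beta_1$.
\end{proof}

\subsection{Two Gaussian bounds}

Put $\Delta_q(r)=\xi(r)-r\xi'(q)+\theta(q)$. For $q\in[0,1]$ this is nonnegative when $r\in[0,1]$, and
so $\Delta_q(r)\ge-Cr_-$ on $[-1,1]$, where $r_-=\max(-r,0)$. The next lemma packages Guerra's
interpolation~\cite{Guerra} with Talagrand's positivity principle.

\begin{lemma}[Comparison]\label{lem:comp}
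Let $\pi$ be a finite measure on a countable set. Attach a unit vector of a Hilbert space to each
point, and let $R$ denote their inner product. Let $X,X'$ be centred Gaussian processes of bounded
variance whose covariances differ by $\Cov X-\Cov X'=N\Delta$. Suppose $\Delta\ge-CR_-$, and
$\Delta=d$ on the diagonal. Then
\[
\E\log\int e^X\dd\pi\le\E\log\int e^{X'}\dd\pi+\frac{Nd}2+o(N),
\]
where the error depends only on $C$ and $N$.
\end{lemma}

\begin{lemma}[Upper deviations]\label{lem:upper}
There is $C=C(\xi)$ such that for $\beta\in(0,\infty]$ and $0<y<\min(1,\beta)$,
\[
\limsup_N\frac1N\log\E e^{y\F_\beta(H_N)}\le yF(\beta,0)+Cy^3 .
\]
\end{lemma}

\section{When the boundary is vertical}\label{sec:crit}

\begin{theorem}\label{thm:crit}
Let $\beta\in(0,\infty]$ and $\beta\ne\beta_1$.
\begin{enumerate}
\item[\textup{(a)}] $G_\beta(t)+\beta_1\xi(t)<G_\beta(0)$ for every $t\in(0,1]$.
\item[\textup{(b)}] $\lambda_c(\beta)\ge\beta_1$, with equality if and only if $\beta_1^2\xi''(0)=1$ and
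$\chi(\beta)^2\xi''(0)=1$.
\end{enumerate}
\end{theorem}

Throughout this section $b=\beta_1$.

\subsection{Deforming the disorder}

For $i\le N$ define $\gamma_i\in\R^\K$ by
$\gamma_{ik}=N^{-(k-1)/2}\sum_{i_2,\dots,i_k}g_{i\,i_2\dots i_k}$. These are independent standard
Gaussian vectors. Let $w(t)=(a_kt^{k-1})_{k\in\K}$ and $a=w(1)$. Since
$\E[H_N(\sigma)\gamma_i]=\sigma_iw(m)$,
\begin{equation}\label{eq:split}
H_N(\sigma)=H^\perp(\sigma)+\sum_i\sigma_i\,w(m)\cdot\gamma_i ,
\end{equation}
where $H^\perp$ is independent of the $\gamma_i$. On the slice $\{m=t\}$ it has covariance
$N(\xi(R)-|w(t)|^2R)$.

Let $\varphi:\R^\K\to\R^\K$ be smooth with compact support. Replace each $\gamma_i$ by
$\gamma_i+ba+\eps\varphi(\gamma_i)$, and keep the components of the couplings orthogonal to the
$\gamma_i$. This turns $H_N$ into
\[
H^\eps(\sigma)=H_N(\sigma)+bN\xi(m)+\eps\sum_i\sigma_i\,w(m)\cdot\varphi(\gamma_i).
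\]
For $\eps=0$ this is the model at the bias of $M$.

Let $\gamma$ be a standard Gaussian vector in $\R^\K$ and $z$ a standard Gaussian number. We use the
inner product $(\varphi,\psi)=\E[\varphi(\gamma)\cdot\psi(\gamma)]$ and the corresponding space $L^2$.
Since $|w(t)|^2\le\xi'(|t|)$, we may define, for $|t|\le1$,
\[
V_t(x)=\E\log\cosh\Bigl(b^2\operatorname{sgn}(t)\,\xi'(|t|)+b\,w(t)\cdot x
+b\sqrt{\xi'(|t|)-|w(t)|^2}\;z\Bigr).
\]
Let $v_t=\nabla V_t/t^2$. If $2\in\K$, then as $t\to0$ from either side $v_t$ converges in $L^2$ to
\[
v_0(x)=b^2a_2^2\,(2ba_2+x_2)\,\mathbf e_2 ,
\]
where $\mathbf e_2$ is the coordinate vector of index $2$. If $2\notin\K$, then
$\|\nabla V_t\|=O(\xi'(|t|)^2)=o(\theta(|t|))$. Both claims follow from
$|\E\tanh(c+sz)|\le|c|$ and $\E\tanh(c+sz)\sim c$ as $c,s\to0$.

Let $\mathcal Z$ consist of the zeros of $\Phi$ in $(0,1]$, together with $0$ if $2\in\K$. It is
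compact by~\eqref{eq:Phi}. Call $\varphi$ \emph{admissible} if $(v_t,\varphi)<0$ for all
$t\in\mathcal Z$.

\begin{lemma}[The response at $\beta_1$]\label{lem:bayes}
If $\varphi$ is admissible and $\eps\ge0$ is small, or if $\eps=0$, then
$\limsup_NN^{-1}\E\F_b(H^\eps)\le F(b,0)+C\eps^2$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Fix a slice $\{m=t\}$, put $q=|t|$, and condition on the $\gamma_i$. Apply Lemma~\ref{lem:comp} to
\[
X=b\bigl(H^\perp+\sqrt{N\theta(q)}\,z_0\bigr),\qquad X'=b\sqrt{\xi'(q)-|w(t)|^2}\,\sum_iz_i\sigma_i ,
\]
with independent standard Gaussians $z_i$. The remaining terms of $bH^\eps$ are absorbed in $\pi$,
and $\Delta=b^2\Delta_q(R)$. Next add $b^2\operatorname{sgn}(t)\xi'(q)\bigl(\sum_i\sigma_i-Nt\bigr)$,
which vanishes on the slice, and extend the sum to all $\sigma$. Uniformly in $t$,
\[
\frac bN\E\F_b(H^\eps;m=t)\le b^2\xi(t)-b^2q\xi'(q)+\frac{b^2}2\Delta_q(1)+\log2
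+\E V_t\bigl(\gamma+\eps\varphi(\gamma)\bigr)+o(1).
\]
We have $\E V_t(\gamma)=W(b^2\xi'(q))+b^2\xi'(q)/2$, and the Hessian of $V_t$ is bounded uniformly in
$t$. So the right side is at most
\[
bF(b,0)+D(t)+\eps(\nabla V_t,\varphi)+C\eps^2+o(1),\qquad
D(t)=\Phi(|t|)-b^2\bigl(\xi(|t|)-\xi(t)\bigr)\le0 .
\]

We claim that $D(t)+\eps(\nabla V_t,\varphi)\le0$ on $[-1,1]$ for small $\eps$. By compactness it is
enough to check this near each point $t_0$. It is clear if $D(t_0)<0$. If $D(t_0)=0$ and $t_0\ne0$,
then $|t_0|\in\mathcal Z$, and either $t_0>0$, or $\xi$ is even and $V_{t_0}=V_{-t_0}$. So
$(\nabla V_t,\varphi)<0$ near $t_0$. If $t_0=0$ and $2\in\K$, then $(v_0,\varphi)<0$ gives
$(\nabla V_t,\varphi)\le0$ near $0$. If $t_0=0$ and $2\notin\K$, then $D(t)\le-c\,\theta(|t|)$ near $0$
by~\eqref{eq:Phi}, and this dominates the second term. The claim follows.

There are $N+1$ slices, and the free energy of each is an $O(\sqrt N)$-Lipschitz function of the
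couplings. Gaussian concentration finishes the proof.
\end{proof}

\begin{proposition}[Transfer to every temperature]\label{prop:transfer}
Let $\beta\in(0,\infty]$. If $\varphi$ is admissible and $\eps\ge0$ is small, or if $\eps=0$, then
\[
\limsup_N\frac1N\E\F_\beta(H^\eps)\le F(\beta,0)+C\eps^{4/3}.
\]
In particular $G_\beta(t)+b\,\xi(t)\le G_\beta(0)$ for all $t$.
\end{proposition}

\begin{proof}
Let $P$ be the law of the couplings and $P_\eps$ that of the deformed couplings. The relative entropy
of $P_\eps$ with respect to $P_0$ is
\[
\mathrm{KL}(P_\eps|P_0)=N\,\E\Bigl[\eps\gamma\cdot\varphi+\tfrac12\eps^2|\varphi|^2
-\log\det(\mathrm{Id}+\eps\nabla\varphi)\Bigr]\le C\eps^2N,
\]
because the first-order term vanishes by integration by parts. Also
$\dd P_0/\dd P=\exp\bigl(bH_N(1,\dots,1)-Nb^2\xi(1)/2\bigr)$. The gauge transformations
$g_{i_1\dots i_k}\mapsto\tau_{i_1}\cdots\tau_{i_k}g_{i_1\dots i_k}$, $\tau\in\{\pm1\}^N$, preserve $P$.
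Averaging over them, we get for every gauge-invariant $\Theta\ge0$
\[
\E_{P_0}\Theta=\E_P[L\Theta],\qquad L=\exp\bigl(b\F_b(H_N)-NbF(b,0)\bigr).
\]
Take $\Theta=e^{y\F_\beta(H_N)}/L$. The entropy inequality
$\E_{P_\eps}\log\Theta\le\mathrm{KL}(P_\eps|P_0)+\log\E_{P_0}\Theta$ becomes
\[
y\,\E\F_\beta(H^\eps)\le C\eps^2N+b\bigl[\E\F_b(H^\eps)-NF(b,0)\bigr]+\log\E e^{y\F_\beta(H_N)} .
\]
By Lemmas~\ref{lem:bayes} and~\ref{lem:upper}, the upper limit in the statement is at most
$F(\beta,0)+C\eps^2/y+Cy^2$. Choose $y=\eps^{2/3}$, or let $y\downarrow0$ if $\eps=0$. The last claim is
the case $\eps=0$ combined with Lemma~\ref{lem:mag}.
\end{proof}

\subsection{The response of a tied phase}

\begin{lemma}\label{lem:response}
Let $\beta\in(0,\infty]$, and suppose $G_\beta(m_*)+b\,\xi(m_*)=G_\beta(0)$ for some $m_*\in(0,1]$. Put
$w_*=w(m_*)$. There is a random variable $A$ with sub-Gaussian tails such that the function
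$U(x)=\E[\ell_\beta(A+w_*\cdot x)-\ell_\beta(A)]$ satisfies $\E\nabla U(\gamma)=m_*w_*$ and, for every
smooth compactly supported $\varphi$ and every $\eps>0$,
\begin{equation}\label{eq:gain}
\limsup_N\frac1N\E\F_\beta(H^\eps)\ge F(\beta,0)+\eps\,(\nabla U,\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(t)=b\xi(t)-|t-m_*|$, $\hat H=H_N+N\Psi(m)$ and $f=\F_\beta(\hat H)$. By
Proposition~\ref{prop:transfer}, $m_*$ is the only maximizer of $G_\beta+\Psi$, and the maximum is
$F(\beta,0)$. So $\E f/N\to F(\beta,0)$. Moreover, for each $\eta>0$ the configurations with
$|m-m_*|\ge\eta$ fall short by $cN$ with probability tending to one.

\emph{Step 1: convexity.} By~\eqref{eq:split}, $f$ is convex in $(\gamma_1,\dots,\gamma_N)$. Put
$U_N(x)=\E[f\,|\,\gamma_1=x]-\E[f\,|\,\gamma_1=0]$, a convex $|a|$-Lipschitz function. Since
$\hat H\le H^0$, convexity and symmetry between sites give
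\begin{equation}\label{eq:jensen}
\E\F_\beta(H^\eps)\ge\E f+\eps\sum_i\E\bigl[\nabla_{\gamma_i}f\cdot\varphi(\gamma_i)\bigr]
=\E f+\eps N(\nabla U_N,\varphi).
\end{equation}
With the Gibbs average of $\hat H$, the same symmetry gives
$\E\nabla U_N(\gamma)=\E\gibbs{m\,w(m)}\to m_*w_*$.

\emph{Step 2: the cavity field.} By~\eqref{eq:split},
$\E[f\,|\,\gamma_1=x]=\E\F_\beta\bigl(\hat H+\sigma_1w(m)\cdot(x-\gamma_1)\bigr)$. The added term is at
most $|a||x-\gamma_1|$ in absolute value, so configurations with $|m-m_*|\ge\eta$ remain negligible.
Replacing $w(m)$ by $w_*$ therefore changes $\F_\beta$ by $o(1)$ in probability, and also in mean by
uniform integrability. Let
\[
A_N^0=\tfrac12\bigl[\F_\beta(\hat H;\sigma_1=1)-\F_\beta(\hat H;\sigma_1=-1)\bigr],\qquad
A_N=A_N^0-w_*\cdot\gamma_1 .
\]
For every $y$ we have $\F_\beta(\hat H+\sigma_1y)-f=\ell_\beta(A_N^0+y)-\ell_\beta(A_N^0)$. Hence
\begin{equation}\label{eq:UN}
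U_N(x)=\E\bigl[\ell_\beta(A_N+w_*\cdot x)-\ell_\beta(A_N)\bigr]+o(1).
\end{equation}

\emph{Step 3: tails.} Write $\sigma=(\sigma_1,\sigma')$ and $H_N=H'(\sigma')+\sigma_1H''(\sigma')$. Here
$H''$ involves the couplings in which the index $1$ occurs an odd number of times, and $H'$ the
others. They are independent, and
$\E H''(\sigma')^2=\frac N2\bigl(\xi(1)-\xi(1-2/N)\bigr)\le\xi'(1)$. Flipping $\sigma_1$ changes
$N\Psi(m)$ by a bounded amount. So $A_N^0$ differs by a bounded amount from
$\frac12[\F_\beta(\tilde H+H'')-\F_\beta(\tilde H-H'')]$, where
$\tilde H=H'+N\Psi(m(1,\sigma'))$ and the sums run over $\sigma'$. Given $H'$, this is an odd,
$\xi'(1)^{1/2}$-Lipschitz function of the couplings in $H''$. Thus $A_N^0$, and with it $A_N$, is
sub-Gaussian uniformly in $N$.

Pass to a subsequence along which $A_N$ converges in law to some $A$. By~\eqref{eq:UN}, $U_N\to U$
pointwise. The functions are convex and uniformly Lipschitz, so $\nabla U_N\to\nabla U$ almost
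everywhere and in $L^2$. Step~1 now gives both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

(a) By Proposition~\ref{prop:transfer} we only have to exclude equality. Suppose it holds at
$m_*\in(0,1]$, and take $U$ from Lemma~\ref{lem:response}.

\emph{Step 1: separation.} Let $\mathcal C\subset L^2$ be the convex cone of the integrals
$\int v_t\,\rho(\dd t)$, where $\rho\ge0$ is a finite measure on $\mathcal Z$. The map $t\mapsto v_t$ is
continuous on $\mathcal Z$. Regarding $a$ as a constant function, we have $(v_t,a)>0$ there, because
\begin{equation}\label{eq:meanV}
\E\nabla V_t(\gamma)=b\,\mu(b^2\xi'(t))\,w(t)=b\,t\,w(t)\qquad(t\in\mathcal Z\setminus\{0\})
\end{equation}
and $(v_0,a)=2b^3a_2^4$. So the pairing with $a$ controls the mass of $\rho$, and $\mathcal C$ is
closed by weak compactness.

If $\nabla U\notin\mathcal C$, there is $\varphi\in L^2$ with $(\nabla U,\varphi)>0$ and
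$(v_t,\varphi)\le0$ on $\mathcal Z$. Subtract a small multiple of $a$, and approximate by a smooth
compactly supported function. This gives an admissible $\varphi$ with $(\nabla U,\varphi)>0$. For small
$\eps$, \eqref{eq:gain} then contradicts Proposition~\ref{prop:transfer}. Hence
\[
\nabla U=\int_{\mathcal Z}v_t\,\rho(\dd t)
\]
for some $\rho\ge0$, and $\rho\ne0$ because $\E\nabla U(\gamma)\ne0$.

\emph{Step 2: $\rho$ is concentrated at $m_*$.} Suppose first that $|\K|\ge2$. For $e\perp w_*$, pair
both sides with the function $x\mapsto(e\cdot x)e$. The left side gives $0$. By integration by parts,
$v_t$ gives a positive multiple of $(e\cdot w(t))^2$, and $v_0$ a positive multiple of
$(e\cdot\mathbf e_2)^2$. The vector $w(t)$ is parallel to $w_*$ only for $t=m_*$, and $\mathbf e_2$ is not
parallel to it. So $\rho$ is a multiple of $\delta_{m_*}$.

If $\K=\{2\}$, then $\mathcal Z=\{0\}$ by~\eqref{eq:Phi}, since $\mu(s)<s$ and $b^2\xi''\le1$. This case
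is impossible, because $v_0$ is unbounded and $\nabla U$ is bounded.

If $\K=\{p\}$ with $p\ge3$, then $\mathcal Z$ is a single point $t$~\cite[Proposition~7.2]{Pei}, so
$U'=cV_t'$. Letting $x\to+\infty$ gives $w_*=cb\,w(t)$. Taking means gives $m_*w_*=cb\,t\,w(t)$
by~\eqref{eq:meanV}. So again $t=m_*$.

\emph{Step 3: the tails disagree.} We now have $\nabla U=c\nabla V_{m_*}$. Both sides depend on $x$
through $y=w_*\cdot x$, and $y\to\infty$ shows that $cb=1$. Therefore, for almost every $y$,
\[
1-\E\ell_\beta'(y+A)=1-\E\tanh\bigl(b(y+A')\bigr),
\]
where $A'$ is Gaussian. As $y\to\infty$, dominated convergence shows that the right side is asymptotic
to $2e^{-2by}\,\E e^{-2bA'}$. If $\beta<\infty$, the left side is asymptotic to
$2e^{-2\beta y}\,\E e^{-2\beta A}$, and this expectation is finite. If $\beta=\infty$, the left side is
at most $2\,\mathbb P(A\le-y)=o(e^{-2by})$. In both cases we contradict $\beta\ne b$.

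(b) By (a), the continuous function $r_\beta$ exceeds $\beta_1$ on $(0,1]$. Its infimum is therefore at
least $\beta_1$, and it equals $\beta_1$ exactly when $\liminf_{t\downarrow0}r_\beta(t)=\beta_1$. By
Lemma~\ref{lem:chi} this means $\beta_1\xi''(0)^{1/2}\cdot\chi(\beta)\xi''(0)^{1/2}=1$. Each of the two
factors is at most $1$.\qed

\subsection{A continuous transition with a reentrant boundary}

\begin{proposition}\label{prop:example}
Let $\xi(t)=t^2/2+t^3/3$. Then $\beta_1=1$, and the maximizers of $G_\beta+\lambda\xi$ tend to $0$ as
$(\beta,\lambda)\to(1,1)$. Nevertheless $\lambda_c(\beta)>1$ for all $\beta>1$ sufficiently close to~$1$.
\end{proposition}

\begin{proof}
Let $Y\sim N(s,s)$, $T=\tanh^2Y$ and $\tau=\E T^2$. By~\eqref{eq:stein},
$\E[T\,Y\tanh Y]=s(3\mu-2\tau)$. Both $T$ and $Y/\tanh Y$ increase with $|Y|$. Chebyshev's association
inequality, under the law reweighted by $T$, gives $\mu(3\mu-2\tau)\ge\tau$. Hence
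\[
\mu'=1-2\mu+\tau\le\frac{1-\mu^2}{1+2\mu}<\frac1{1+2\mu},
\]
so $\mu(s)+\mu(s)^2<s$. Taking $s=\xi'(t)=t+t^2$ gives $\mu(\xi'(t))<t$. Thus $\Phi_1<0$ on $(0,1]$, and
$\beta_1=1$ because $\xi''(0)=1$. By~\eqref{eq:M}, $0$ is the only maximizer at $(1,1)$. The claim on
maximizers follows by continuity.

For $\beta>1$ let $\nu$ be the zero-field Parisi measure and $q=\max\supp\nu>0$. As $\beta\downarrow1$,
(P1) and (P2) give $\nu\to\delta_0$ and $\Gamma\to\mu(\xi')$ uniformly. Since $\Gamma(q)=q$, also
$q\to0$. Write $u_n=\partial_x^nu(s,X_s)$, $\alpha_1=\E u_2^2$, $\alpha_2=\E u_3^2$ and
$\alpha_3=\E u_2^3$. By It\^o's formula, for almost every $s$,
\[
\alpha_1'=\xi''(\alpha_2-2\zeta\alpha_3),\qquad
\alpha_2'=\xi''\,\E[u_4^2-6\zeta u_2u_3^2],\qquad
\alpha_3'=3\xi''\,\E[u_2u_3^2-\zeta u_2^4].
\]
So $\Gamma''=(\xi'')^2\alpha_3\,(Z-2\zeta)$, where $Z=\bigl(\xi'''\alpha_1/(\xi'')^2+\alpha_2\bigr)/\alpha_3$.
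Uniformly on $[0,q]$, the triple $(u_2,u_3,u_4)$ tends in probability to $(1,0,-2)$, the derivatives of
$\log\cosh$ at $0$. Consequently
\[
Z'=-8-4\zeta+4+6\zeta+o(1)\le-2+o(1),
\]
and $Z-2\zeta$ is strictly decreasing on $[0,q]$ when $\beta$ is close to $1$.

Suppose $\chi(\beta)=1$, so that $\Gamma(0)=0$ and $\Gamma'(0)=1$. If $Z(0)>2\zeta(0)$, then
$\Gamma(s)>s$ for small $s>0$, and $0$ does not maximize $I$. Otherwise $\Gamma''<0$ on $(0,q)$, and
$\Gamma(q)<q$. Both contradict (P3). So $\chi(\beta)<1$, and Theorem~\ref{thm:crit}(b) applies.
\end{proof}

\section{The pure \texorpdfstring{$p$}{p}-spin models}\label{sec:pspin}

\subsection{The triple point for every real \texorpdfstring{$p>2$}{p>2}}

By~\cite[Lemma~7.3]{Pei}, the function $e(s)=s\mu'(s)/\mu(s)$ decreases strictly from $1$ to $0$ on
$(0,\infty)$. Let $p>2$ be real. The function $W(s)-\frac{p-1}{2p}s\mu(s)$ vanishes at $0$, tends to
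$+\infty$, and has derivative $\frac{\mu}{2p}\bigl(1-(p-1)e\bigr)$. So it has a unique positive zero
$\Lambda$, and $(p-1)e(\Lambda)<1$. With $Y\sim N(\Lambda,\Lambda)$ put
\[
q_1=\mu(\Lambda),\qquad\beta_1^2=\frac{2\Lambda}{p\,q_1^{p-1}},\qquad\Omega=\frac{(p-1)\Lambda}{q_1},
\qquad\tau=\E\tanh^4Y,\qquad B=1-3q_1+2\tau .
\]
In this notation $\Omega\mu'(\Lambda)<1$. For integer $p$ and $\xi(t)=t^p/2$, this $\beta_1$ is the one
of Section~\ref{sec:prelim}, and $q_1$ is the only positive zero of
$\Phi$~\cite[Proposition~7.2 and Remark~7.4]{Pei}. Nishimori's
coefficients~\cite{Nishimori2026}, in the form of~\cite[\S7.1]{Pei}, are given by
\[
\beta_1^2A_{\rm SG}=\frac{(\Lambda q_1/p)^2}{\varphi_{xx}},\qquad
\beta_1^2A_{\rm FM}=\frac{\Lambda q_1}p+\frac{\Lambda^2B}{1-\Omega B},\qquad
\varphi_{xx}=\Var(\log\cosh Y)-\frac{p-1}p\Lambda q_1,
\]
and $\kappa_p=\beta_1^2(A_{\rm FM}-A_{\rm SG})$.

\begin{theorem}\label{thm:kappa}
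For every real $p>2$ we have $0<\Omega B<1$, $\varphi_{xx}>0$ and
\[
\kappa_p=\frac{\Var(Y\tanh Y)\,\Var(\log\cosh Y)-\Cov(Y\tanh Y,\log\cosh Y)^2}
{p\,\varphi_{xx}\,(1-\Omega B)}>0 .
\]
\end{theorem}

\begin{proof}
Integration by parts gives $\Lambda B=\E[Y\sech^2Y]=\E[Y\tanh Y\sech^2Y]>0$. Also
$\mu'(\Lambda)-B=q_1-\tau=\E[\tanh^2Y\sech^2Y]>0$. Hence $0<\Omega B<\Omega\mu'(\Lambda)<1$.

Put $c=\Lambda q_1$, $d=\Lambda^2B$ and $V=\Var(\log\cosh Y)$, so that $\Omega B=(p-1)d/c$.
By~\eqref{eq:stein},
\[
\Cov(Y\tanh Y,\log\cosh Y)=c,\qquad\Var(Y\tanh Y)=c+d .
\]
The numerator in the statement is thus $\mathcal D=(c+d)V-c^2$. It is positive by the Cauchy--Schwarz
inequality, because $1$, $y\tanh y$ and $\log\cosh y$ are linearly independent. Expanding gives
\[
(c+d)\,\varphi_{xx}=\mathcal D+\frac{c^2}p(1-\Omega B),\qquad
\beta_1^2A_{\rm FM}=\frac{c+d}{p(1-\Omega B)} .
\]
The first identity shows that $\varphi_{xx}>0$. Subtracting $\beta_1^2A_{\rm SG}=c^2/(p^2\varphi_{xx})$
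from the second, and using the first, gives the formula.
\end{proof}

\subsection{The boundary curve}

Now let $p\ge3$ be an integer, $\xi(t)=t^p/2$, $j_0=\lambda/2$, $j_c=\lambda_c/2$ and
$j_{0M}=\beta_1/2$. Put
\[
K_+=\frac{A_{\rm FM}-A_{\rm SG}}{2\beta_1q_1^p},\qquad K_-=\frac{A_{\rm FM}}{2\beta_1q_1^p},\qquad
m_0=5^{-1/(p-2)} .
\]
Both $K_\pm$ are positive by Theorem~\ref{thm:kappa}.

\begin{theorem}\label{thm:pspin}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The function $j_c$ is continuous on $(0,\infty]$. If $j_0<j_c(\beta)$, then
$\E\gibbs{|m|}\to0$. If $j_0>j_c(\beta)$, then $\E\gibbs{\ind\{|m|>m_0\}}\to1$.
\item[\textup{(b)}] $j_c(\beta_1)=j_{0M}$, and $j_c(\beta)>j_{0M}$ for every other
$\beta\in(0,\infty]$.
\item[\textup{(c)}] For some $\eta>0$, $j_c$ is real-analytic on $[\beta_1,\beta_1+\eta]$ and on
$[\beta_1-\eta,\beta_1]$. On these intervals
$j_c(\beta)=j_{0M}+K_\pm(\beta-\beta_1)^2+O(|\beta-\beta_1|^3)$, with $K_+$ and $K_-$ respectively.
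\item[\textup{(d)}] There is $\bar\delta>0$ such that for $0<\delta<\bar\delta$ there are numbers
$\beta_\pm=\beta_1\pm(\delta/K_\pm)^{1/2}+O(\delta)$ with the following property. At
$j_0=j_{0M}+\delta$, we have $\E\gibbs{\ind\{|m|>m_0\}}\to1$ for $\beta_-<\beta<\beta_+$, and
$\E\gibbs{|m|}\to0$ for all $\beta\in(0,\beta_-)\cup(\beta_+,\infty]$.
\end{enumerate}
\end{theorem}

Part~(c) uses two results of~\cite{Pei}, both proved there by hand. Let
$\varphi_{\rm PM}(\beta)=\log2+\beta^2/4$, which equals $\beta F(\beta,0)$ for $\beta\le\beta_1$.
\begin{enumerate}
\item[(T1)] \cite[Proposition~7.9]{Pei}. For $\beta\ge\beta_1$ close to $\beta_1$, $\beta F(\beta,0)$ is
the restriction of a function that is analytic at $\beta_1$ and has the expansion
$\varphi_{\rm PM}(\beta)-\frac12A_{\rm SG}(\beta-\beta_1)^2+O(|\beta-\beta_1|^3)$.
\item[(T2)] \cite[Lemmas~7.11(a),(b) and~7.12]{Pei}. Assume $\Omega B<1$, and let
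$\mathcal U(t,h,q)=\beta\,[j_0t^p+\Par(\delta_q,h)-ht]$. At $M$, the point $(q_1,h_{q_1},q_1)$ is
critical for $\mathcal U$. There the Hessian in $(h,q)$ is nonsingular, and its Schur complement in the
full Hessian is negative. The nearby critical value is
\[
\hat\varphi_{\rm FM}(\beta,j_{0M}+\delta)=\varphi_{\rm PM}(\beta)-\tfrac12A_{\rm FM}(\beta-\beta_1)^2
+\beta_1q_1^p\,\delta+O\bigl(|\beta-\beta_1|^3+|\beta-\beta_1||\delta|+\delta^2\bigr).
\]
\end{enumerate}
Theorem~\ref{thm:kappa} supplies the hypothesis of (T2). In~\cite{Pei}, $\hat\varphi_{\rm FM}$ serves as
an upper bound. The next lemma shows that it is attained. Its proof is a persistence argument like
that of~\cite[Lemma~7.7]{Pei}, which is credited there to Aronow and Lopatto.

\begin{lemma}\label{lem:RS}
There is a closed interval $J$, with $q_1$ in its interior, such that for $(\beta,j_0)$ near $M$,
\[
\max_{t\in J}\ \beta\,[G_\beta(t)+j_0t^p]=\hat\varphi_{\rm FM}(\beta,j_0).
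\]
The right side is real-analytic near $M$.
\end{lemma}

\begin{proof}
Consider $\Gamma$ and $I$ for the measure $\delta_q$ in the field $h$. At
$(\beta,h,q)=(\beta_1,h_{q_1},q_1)$ we have $\Gamma'(q_1)=\Omega\mu'(\Lambda)<1$. The proof of
Lemma~\ref{lem:M} then gives $\Gamma(s)>s$ on $[0,q_1)$, and $I-I(q_1)=2\Phi/\beta_1^2<0$ on $(q_1,1]$.
So $q_1$ is the only maximizer of $I$. Both $\Gamma'$ and $I$ are jointly continuous in
$(s,\beta,h,q)$. For nearby $(\beta,h,q)$ we therefore have $\Gamma'<1$ on a fixed interval around $q_1$,
and the maximum of $I$ is attained inside that interval. If in addition $\Gamma(q)=q$, it is attained at
$q$. By (P3), $\delta_q$ is then the Parisi measure.

The function $\mathcal U$ is analytic in all its variables and parameters near the point in (T2). For $t$
in a small interval $J$ and $(\beta,j_0)$ near $M$, the implicit function theorem gives a solution
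$(h(t),q(t))$ of $\partial_h\mathcal U=\partial_q\mathcal U=0$. These equations read
$\partial_h\Par(\delta_q,h)=t$ and $\Gamma(q)=q$. So $F(\beta,\cdot)$ touches
$\Par(\delta_{q(t)},\cdot)$ from below at $h(t)$ with slope $t$, and
\[
\beta\,[G_\beta(t)+j_0t^p]=\mathcal U\bigl(t,h(t),q(t)\bigr).
\]
The second derivative of the right side is the Schur complement, which is negative if $J$ is small.
For $(\beta,j_0)$ near $M$ its maximum on $J$ is thus the critical value $\hat\varphi_{\rm FM}$. This is
analytic because the critical point is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspin}]
(a) Here $\bar\chi=\min(\beta,2\sqrt{\log2})$, and Lemma~\ref{lem:chi} gives
$r_\beta(t)\ge1/(\bar\chi t^{p-2})$. So $r_\beta$ attains its infimum. Since $G_\beta(1)\ge0$ and
$F(\beta,0)\le\beta^{-1}\log2+\sqrt{\log2}$, every minimizer $t_c$ satisfies
\[
t_c^{2-p}\le\bar\chi\,r_\beta(1)\le2\bar\chi F(\beta,0)\le6\log2<5,
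\]
that is, $t_c>m_0$. Hence $\lambda_c=\min_{[m_0,1]}r_\beta$, which is continuous in $\beta$
by~\eqref{eq:lip}. The case $j_0<j_c$ follows from~\eqref{eq:lc}. Let $\lambda>\lambda_c$ and let $t$
maximize $G_\beta+\lambda\xi$. Since $t_c$ maximizes $G_\beta+\lambda_c\xi$, adding the two maximality
inequalities gives $\xi(t)\ge\xi(t_c)$. So $|t|>m_0$, and Lemma~\ref{lem:mag} applies.

(b) This follows from Lemma~\ref{lem:M} and Theorem~\ref{thm:crit}(b), since $\xi''(0)=0$.

(c) By Lemma~\ref{lem:M}, $q_1$ is the only minimizer of $r_{\beta_1}$. For $\beta$ near $\beta_1$ the
minimizers of $r_\beta$ therefore lie in $J$, and $j_c(\beta)$ is near $j_{0M}$. Lemma~\ref{lem:RS} gives
\[
\hat\varphi_{\rm FM}\bigl(\beta,j_c(\beta)\bigr)=\beta F(\beta,0).
\]
On each side of $\beta_1$ the right side extends analytically, by (T1) for $\beta\ge\beta_1$. At $M$ we
have $\partial_{j_0}\hat\varphi_{\rm FM}=\beta_1q_1^p>0$. The analytic implicit function theorem and the
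expansions in (T1) and (T2) prove the claim.

(d) Shrink $\eta$ so that $j_c$ is strictly monotone on both intervals in (c). The function $j_c$ is
continuous on $(0,\infty]$, and $j_c(\beta)\ge1/(2\bar\chi)\to\infty$ as $\beta\to0$. So by (b),
\[
\bar\delta:=\inf\{j_c(\beta)-j_{0M}:\beta\in(0,\infty],\ |\beta-\beta_1|\ge\eta\}>0 .
\]
For $\delta<\bar\delta$ the equation $j_c=j_{0M}+\delta$ has exactly one solution $\beta_\pm$ on each
side of $\beta_1$, and (c) gives its expansion. Now apply (a).
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{What decides the shape.} A comparison of the SK and pure models might suggest that
continuous transitions give vertical boundaries and discontinuous ones give reentrance.
Proposition~\ref{prop:example} shows that the first half of this rule is false. By
Theorem~\ref{thm:crit}, verticality is the saturation of the two stability bounds
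$\beta_1^2\xi''(0)\le1$ and $\chi^2\xi''(0)\le1$.

\paragraph{Open problems.}
\begin{itemize}
\item \emph{Monotonicity.} Is $j_c$ strictly increasing on all of $[\beta_1,\infty]$? We prove this only
near $\beta_1$. Farther out we show that $j_c$ stays above $j_{0M}$, so a second ordered interval is
excluded only for biases below $j_{0M}+\bar\delta$. A proof would seem to require comparing the
entropies of two coexisting phases where both are expected to have full replica symmetry breaking.
\item \emph{The size of the gap.} Theorem~\ref{thm:crit}(a) is proved by contradiction, and
$\bar\delta$ is not explicit. Find an explicit lower bound for $j_c(\beta)-j_{0M}$.
\item \emph{Coexistence.} We make no claim about the Gibbs weights of the two phases on the curve
$j_0=j_c(\beta)$ itself.
\end{itemize}

\appendix
\section{Proofs for Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mag}]
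The function $F(\beta,\cdot)$ is convex. It is even because $H_N(-\,\cdot)$ has the law of $H_N$, and
$|h|\le F(\beta,h)\le|h|+F(\beta,0)$. So $G_\beta$ is finite, even, concave and upper semicontinuous on
$[-1,1]$, hence continuous. For all $t$, $h$ and $\eta$,
\[
\F_\beta(H_N;|m-t|\le\eta)\le\F_\beta(H_N+hNm)-Nht+N|h|\eta .
\]
For each $t$ take $h$ nearly optimal and then $\eta$ small. A finite cover of $S$ and Gaussian
concentration give the upper bound.

For the lower bound we may assume $\beta<\infty$, by~\eqref{eq:lip}. The convex function $F(\beta,\cdot)$
is a minimum of functions with second derivative at most $\beta$, so it is differentiable. Given
$|t|<1$, choose $h$ with $\partial_hF(\beta,h)=t$. Then $t$ is the only maximizer of
$s\mapsto G_\beta(s)+hs$, and the maximum is $F(\beta,h)$. By the upper bound, the configurations with
$|m-t|\ge\eta$ contribute strictly less than $F(\beta,h)$ in the field $h$, so the others account for all
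of it. Removing the field gives
$\liminf_NN^{-1}\E\F_\beta(H_N;|m-t|\le\eta)\ge G_\beta(t)-|h|\eta$. Let $\eta\to0$ and optimize
over~$t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Let $\beta<\infty$, let $\nu_h$ be the Parisi measure in the field $h$, and let $u$ correspond to
$\nu_0$. By (P1) and the sign of $u_{xxx}$,
\begin{equation}\label{eq:quad}
\Par(\nu_h,h)-\Par(\nu_h,0)\le F(\beta,h)-F(\beta,0)\le u(0,h)-u(0,0)\le\tfrac12u_{xx}(0,0)\,h^2 .
\end{equation}
By uniqueness $\nu_h\to\nu_0$ as $h\to0$, so (P2) gives $\chi(\beta)=u_{xx}(0,0)$. This is the argument
of~\cite[Theorem~3.1(b)]{Pei}. The drift of $u_{xx}(s,X_s)$ is $-\xi''\zeta u_{xx}^2$, and
$\ell_\beta''=\beta(1-\ell_\beta'^2)$. Hence
\[
u_{xx}(0,0)=\beta\bigl(1-\Gamma(1)\bigr)+\int_0^1\zeta\,\dd\Gamma
=\beta\Bigl(1-\int\Gamma\,\dd\nu_0\Bigr)=\int_0^1\zeta\,\dd s ,
\]
where the last step uses $\Gamma(q)=q$ on the support. This is at most $\beta$, and at most
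$\xi''(0)^{-1/2}$ because $\Gamma'(0)\le1$. By Chebyshev's inequality, (P4) and the convexity of
$\beta F(\beta,0)$,
\[
\xi(1)\int_0^1\zeta\le\int_0^1\xi'\zeta\le F(\infty,0)\le(2\xi(1)\log2)^{1/2}.
\]
So $F(\beta,h)-F(\beta,0)\le\bar\chi h^2/2$, and this bound passes to $\beta=\infty$. It gives
$\chi\le\bar\chi$ and the bound on $G_\beta$.

Finally, $F(\beta,\cdot)-F(\beta,0)$ and $G_\beta(0)-G_\beta$ are conjugate even convex functions. The
first is at most $ch^2/2$ near $0$ if and only if the second is at least $t^2/(2c)$ near $0$. Thus
$\liminf_{t\to0}(G_\beta(0)-G_\beta(t))/t^2=1/(2\chi(\beta))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
By monotone convergence we may assume that the set is finite. The positivity principle
\cite[Theorem~1]{Panchenko2007} states the following. For each $\eta>0$ there is $v$, independent of the
dimension and of the measure, and there is a random function $\mathsf g$ on the unit sphere, such that
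two independent samples from any measure reweighted by $e^{\mathsf g}$ satisfy $R\le-\eta$ with expected
probability at most $\eta$. The function $\mathsf g$ is a mixture of centred Gaussian processes of
variance at most $v^2$.

Add an independent copy of $\mathsf g$ to both exponents. This changes each side by at most $v^2/2$. With
$X,X'$ independent, the derivative of $\E\log\int\exp(\sqrt s\,X+\sqrt{1-s}\,X'+\mathsf g)\,\dd\pi$ in $s$
is
\[
\tfrac N2\bigl(d-\E\gibbs\Delta_s\bigr)\le\tfrac N2\bigl(d+C\,\E\gibbs{R_-}_s\bigr)\le\tfrac{Nd}2+NC\eta ,
\]
where $\gibbs\cdot_s$ averages over two replicas. The total error is at most $NC\eta+v^2$, and $\eta$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
It suffices to treat $\beta<\infty$, since $\F_\infty\le\F_\beta$ and $C$ will not depend on $\beta$. We
regard $\Par$ as a function of $\zeta$.

\emph{Step 1: if $\zeta\ge y$, then
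$\limsup_N(yN)^{-1}\log\E e^{y\F_\beta(H_N)}\le\Par(\zeta,0)$.} By continuity we may assume that
$\zeta=\beta x_l$ on $[s_l,s_{l+1})$, where $0=s_0<\dots<s_n=1$ and $y/\beta=x_0<\dots<x_{n-1}<1$. Let
$(\omega_\alpha)_{\alpha\in\mathbb N^n}$ be the weights of the Ruelle cascade with these parameters. Write
$q=s_l$ when $\alpha$ and $\alpha'$ agree in exactly their first $l$ coordinates. Let $H^{(j)}$ be
independent copies of $H_N$. Let $z_{0,\alpha},z_{1,\alpha},\dots,z_{N,\alpha}$ be independent centred
Gaussian processes in $\alpha$, the first with covariance $\theta(q)$ and the others with covariance
$\xi'(q)$. Set
\[
X(\sigma,\alpha)=\beta H^{(\alpha_1)}(\sigma)+\beta\sqrt N\,z_{0,\alpha},\qquad
X'(\sigma,\alpha)=\beta\sum_{i=1}^Nz_{i,\alpha}\sigma_i .
\]
Attach to $(\sigma,\alpha)$ the unit vector $\mathbf e_{\alpha_1}\otimes\sigma/\sqrt N$, so that the inner
product is $\tilde R=R\,\ind\{\alpha_1=\alpha_1'\}$. When $\alpha_1\ne\alpha_1'$ we have $q=0$, and
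$\xi'(0)=\theta(0)=0$. So the covariances differ by $N\beta^2\Delta_q(\tilde R)$ in all cases, and this
vanishes on the diagonal. Apply Lemma~\ref{lem:comp} with the weights $\omega_\alpha$, and evaluate both
sides by the cascade recursion~\cite[Theorem~2.9]{PanchenkoBook}. This gives
\[
\frac\beta y\log\E e^{y\F_\beta(H_N)}+\frac{N\beta}2\int_0^1\zeta\,\dd\theta\le N\beta\,u(0,0)+o(N),
\]
which is the claim.

\emph{Step 2: the cost of the constraint.} Let $\zeta$ come from the zero-field Parisi measure $\nu$, and
put $\tilde\zeta=\max(\zeta,y)$, with solution $\tilde u$. For $0\le c\le y$ let
$t_c=\inf\{s:\zeta(s)>c\}$, which lies in $\supp\nu$. Then $\tilde u=u$ on $[t_y,1]$, and
$\zeta\le\tilde\zeta=y$ on $[0,t_y)$.

For $s\le t_y$, the martingale property shows that $u_x(s,x)$ and $\tilde u_x(s,x)$ are expectations of
the same function $u_x(t_y,\cdot)$ under two diffusions started from $x$. Their drifts are bounded by
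$y\xi''$, so the relative entropy of their laws is at most $2y^2\xi'(1)$. Pinsker's inequality gives
$|\tilde u_x-u_x|\le2y\,\xi'(1)^{1/2}$. Subtracting the two equations and applying It\^o's formula
along $X$,
\[
\tilde u(0,0)-u(0,0)=\frac12\,\E\int_0^{t_y}\xi''\bigl[(y-\zeta)\tilde u_x^2
+\zeta(\tilde u_x-u_x)^2\bigr](s,X_s)\,\dd s
\le\frac12\int_0^{t_y}\xi''(y-\zeta)\Gamma\,\dd s+Cy^2 .
\]
For almost every $s$ we have $(y-\zeta(s))_+=\int_0^y\ind\{s<t_c\}\,\dd c$. Therefore
\[
\Par(\tilde\zeta,0)-F(\beta,0)\le\frac12\int_0^yI(t_c)\,\dd c+Cy^2=Cy^2 ,
\]
because $I(t_c)=I(0)=0$ by (P3). Step~1, applied to $\tilde\zeta$, completes the proof.
\end{proof}

\end{document}
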